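\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Matroid Equitability for Several Weight Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matroid of rank $r$ whose ground set is a disjoint union of $k$ bases. B\'erczi, Liu, Reis, and Tarnawski showed that the bases can be chosen to share one weight function evenly, up to the largest weight. We balance several weight functions at once. For any fixed number of weight functions, each taking a bounded number of values, we obtain an error of $O(\log r\log\log r)$ times the largest weight, uniformly in $k$. In particular, the conjecture of Akrami, Liu, Raj, and V\'egh on splitting several sets holds up to this factor. For any fixed number of arbitrary real weight functions, we obtain the factor $O(\sqrt{r\log r})$. Both results hold for all matroids.
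\end{abstract}

\section{Introduction}

Suppose that the ground set of a matroid splits into $k$ bases. Can the bases be chosen to look alike under several measurements at the same time?

For one measurement the answer is known. Akrami, Liu, Raj, and V\'egh~\cite{ALRV} proved that any one set can be shared among the bases so that the shares differ by at most one. B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT} extended this to one nonnegative weight function, with the largest weight as the error, and asked for a version with a matrix of weights. The basic case of that question is the following.

\begin{conjecture}[Akrami, Liu, Raj, V\'egh]\label{conj}
There is a function $f$ with the following property. If the ground set of a matroid is a disjoint union of $k$ bases and $S_1,\dots,S_\ell$ are disjoint subsets of it, then some partition into bases $B_1,\dots,B_k$ has $\bigl||B_i\cap S_j|-|S_j|/k\bigr|\le f(\ell)$ for all $i,j$.
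\end{conjecture}

The conjecture is proved in~\cite{ALRV} for $\ell\le2$, where it is noted that the method does not seem to give a bound for $\ell=3$. For general matroids of rank $r$, we know of no earlier $o(r)$ bound for three sets or for two real weight functions. Our main result gives a nearly logarithmic bound for any fixed number of sets. Throughout, let
\[
L(x)=\ln(x+16)\,\ln\ln(x+16).
\]

\begin{theorem}[Simultaneous equitability]\label{thm:main}
For every $m$ there is a constant $C_m$ such that the following holds. Let $M$ be a matroid of rank $r$ whose ground set $E$ is a disjoint union of $k$ bases. Let $W$ be a real matrix with columns indexed by $E$, with any number of rows and at most $m$ distinct columns. Then there is a partition into bases $E=B_1\sqcup\dots\sqcup B_k$ with
\[
\Bigl\|W\ind_{B_i}-\tfrac1kW\ind\Bigr\|_\infty\le C_m\,L(r)\cdot\max_{a,e}|W_{a,e}|\qquad\forall i\in[k].
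\]
\end{theorem}

The incidence matrix of $\ell$ sets has at most $2^\ell$ distinct columns, which gives the next statement.

\begin{corollary}
Conjecture~\ref{conj} holds with $O_\ell(\log r\log\log r)$ in place of $f(\ell)$, even if the sets overlap.
\end{corollary}

Theorem~\ref{thm:main} also applies to fair division under a matroid constraint with nonidentical additive valuations. Suppose that the goods come in $m$ kinds, and that each agent values goods of the same kind equally. Normalize each valuation and use it as a row of $W$. For any number of agents, we get a partition into bases in which each agent values any two bundles within $O_m(L(r))$ times her most valuable good.

Without a restriction on the values, we prove a weaker bound.

\begin{theorem}\label{thm:real}
Let $M$ be as in Theorem~\ref{thm:main}, and let $W\in\R^{m\times E}$ be arbitrary. Then there is a partition into bases $E=B_1\sqcup\dots\sqcup B_k$ with
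\[
\Bigl\|W\ind_{B_i}-\tfrac1kW\ind\Bigr\|_\infty\le O_m\bigl(\sqrt{r\ln(r+16)}\bigr)\cdot\max_{a,e}|W_{a,e}|\qquad\forall i\in[k].
\]
\end{theorem}

Both bounds depend on the rank. Thus we do not settle Conjecture~\ref{conj}, and for a single weight function the bound of~\cite{BLRT} is stronger than ours.

The main work is the case $k=2$. A fractional solution rounds to two balanced bases that overlap in a bounded number of elements. Augmenting paths remove the overlap, but long paths can spoil the balance. If all augmenting paths are long, there is a sparse cut, and the two bases can almost be swapped on one side of it. Trading path length against cut size gives Theorem~\ref{thm:real}.

For Theorem~\ref{thm:main}, we charge a path only when it passes between elements with different columns. We decompose the ground set into parts in which paths are short in this sense. The cuts are now too large to be paid for in the final error, so we use them only to find small improving steps for a local search. The search starts from a partition chosen so that such steps remain available in every relevant direction.

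\subsection{Further related work}

\paragraph{Exchange theorems.} The proofs in~\cite{ALRV,BLRT} use exchanges that stay inside a given set except for one element. Such an exchange can change a second weight function by a large amount, and we do not use them. Oki and Schwarcz~\cite{OS} proved weighted equitability for matroids representable in characteristic zero. They also showed, by weight splitting, that in any matroid a prescribed set can be exchanged between two bases along with few further elements. The last assertion of Lemma~\ref{lem:width}(a), combined with Lemma~\ref{lem:parts}, is a variant of that theorem.

\paragraph{Several constraints.} For strongly base orderable matroids, Conjecture~\ref{conj} follows from the work of Davies and McDiarmid~\cite{DM}. Aharoni, Berger, Kotlar, and Ziv~\cite{ABKZ} studied fair representation by common independent sets of two matroids, and Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} studied matroid intersection with several budgets. In those problems elements may be left out. Lemma~\ref{lem:near} is of the same kind. It adapts the cutting of alternating paths used for budgeted matchings by Grandoni, Ravi, Singh, and Zenklusen~\cite{GRSZ}.

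\paragraph{Region growing.} Our decomposition uses the region growing method of Leighton and Rao~\cite{LR}, with Seymour's refinement~\cite{Sey} that replaces one logarithm by an iterated logarithm. Submodular cut capacities appear in the flow--cut theorems of Chekuri, Kannan, Raja, and Viswanath~\cite{CKRV}. Buchbinder, Gupta, Hathcock, Karlin, and Sarkar~\cite{BGHKS} used expansion to find short augmenting paths in online matroid intersection.

\subsection{Notation and preliminaries}

We write $x(A)=\sum_{e\in A}x_e$, and $\{u>t\}$ for the set of coordinates where $u$ exceeds $t$. The base polytope of $M$ is $P(M)$. The complement of $U$ in the current ground set is $\bar U$. Every \emph{chain} of sets is understood to contain $\emptyset$ and the ground set, and its \emph{layers} are the differences of consecutive members. See~\cite{Sch} for standard matroid facts. By the greedy algorithm, every basis $B$ of a matroid $N$ satisfies
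\begin{equation}\label{eq:greedy}
\max_{B'\text{ basis}}u(B')-u(B)=\int_\R\bigl(r_N(\{u>t\})-|B\cap\{u>t\}|\bigr)\,dt .
\end{equation}

Stromquist and Woodall~\cite{SW} proved that for $d$ nonatomic probability measures on an interval and any $\alpha\in[0,1]$, some union of at most $d$ intervals has measure $\alpha$ in all of them. We use a discrete form. To derive it, spread the positive and negative parts of the coordinates of $u_i$ uniformly over $[i-1,i]$, and discard the indices that are only partly covered.

\begin{lemma}\label{lem:interval}
For $u_1,\dots,u_N\in[-1,1]^q$ and $\alpha\in[0,1]$, there is a union $J$ of at most $2q$ intervals of $[N]$ with $\|\sum_{i\in J}u_i-\alpha\sum_{i}u_i\|_\infty\le4q$.
\end{lemma}

\paragraph{Organization.} Section~\ref{sec:pairs} develops the basic tools. Section~\ref{sec:real} proves Theorem~\ref{thm:real} for two bases. Section~\ref{sec:decomp} gives the decomposition, which Section~\ref{sec:main} uses to prove Theorem~\ref{thm:main} for two bases. Section~\ref{sec:k} extends both theorems to all $k$.

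\section{Nearly symmetric pairs of matroids}\label{sec:pairs}

Once some elements have been assigned to the two bases, the remaining elements are governed by two different matroids. We therefore work with a \emph{pair} $(M_1,M_2)$ of matroids on a set $T$, with rank functions $r_1,r_2$, such that $T=B_1\sqcup B_2$ for some bases $B_c$ of $M_c$. The vector $\sigma=\ind_{B_1}-\ind_{B_2}$ is a \emph{splitting}. By the matroid intersection theorem, the convex hull of the splittings is
\[
Q=\{x:(\ind+x)/2\in P(M_1),\ (\ind-x)/2\in P(M_2)\}.
\]
Let $h(w)=\max_{x\in Q}w^\top x$, and let $\hat r_c(u)$ be the maximum $u$-weight of a basis of $M_c$. Linear programming duality gives the weight splitting formula~\cite{Fra}
\begin{equation}\label{eq:split}
h(w)=\min_{p\in\R^T}\ \hat r_1(p+w)+\hat r_2(p-w)-p(T).
\end{equation}

The \emph{cut function} $g(U)=r_1(U)+r_2(U)-|U|$ is submodular, satisfies $0\le g(U)\le|U|$, and vanishes on $T$. The \emph{height} of a chain is the largest value of $g$ on it. By~\eqref{eq:greedy},
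\[
\hat g(u):=\hat r_1(u)+\hat r_2(u)-u(T)=\int_\R g(\{u>t\})\,dt .
\]
This function is nonnegative, piecewise linear, and sublinear. The \emph{width} of $w\in\R^T$ is
\[
V(w)=\tfrac12\min_p\bigl(\hat g(p+w)+\hat g(p-w)\bigr).
\]
It is a seminorm that vanishes on constant vectors. We abbreviate $V(\ind_F)$ to $V(F)$.

Each ordering of $T$ determines greedy bases $G_1$ of $M_1$ and $G_2$ of $M_2$. The \emph{asymmetry} $\kappa$ is the maximum of $|G_1\triangle G_2|$ over all orderings. The pair $(M,M)$ has $\kappa=0$. A chain \emph{separates} $F$ if each of its layers is contained in $F$ or disjoint from $F$.

\begin{lemma}\label{lem:width}
Let $Q^*=\{x:w^\top x\le V(w)\text{ for all }w\}$, a symmetric convex set.
\begin{enumerate}
\item[(a)] We have $\frac12(Q-Q)\subseteq Q^*$ and $|h(w)-V(w)|\le\kappa\|w\|_\infty$. Every point of $Q^*$ is within $\ell_1$-distance $\kappa$ of $Q$. Every splitting $\sigma$ satisfies $|\sigma(F)|\le V(F)+\kappa$ for all $F$, and some splitting agrees with $-\sigma$ on all but at most $\kappa$ elements.
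\item[(b)] Replacing $w$ by $\max(w,a)$ or $\min(w,a)$, for a constant $a$, does not increase $V(w)$. Also $V(U)\le g(U)$ and $V(F\cap U)\le V(F)+g(U)$.
\item[(c)] Every $F$ is separated by a chain on which the values of $g$ sum to at most $V(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A(p,w)$ be the expression minimized in~\eqref{eq:split}. Then $A(p,w)+A(p,-w)=\hat g(p+w)+\hat g(p-w)$. Hence $h(w)+h(-w)\le2V(w)$, which is the inclusion. The function $\hat r_1-\hat r_2$ is continuous and piecewise linear with gradients $\ind_{G_1}-\ind_{G_2}$, so it is $\kappa$-Lipschitz in the maximum norm. Thus $|A(p,w)-A(p,-w)|\le2\kappa\|w\|_\infty$, and the bound on $h-V$ follows. This bound gives the claim about $\sigma(F)$. It also gives the claim about distance, since the $\ell_1$-distance from $x$ to $Q$ is $\max_{\|w\|_\infty\le1}(w^\top x-h(w))$. Finally, $h(-\sigma)\ge h(\sigma)-2\kappa=|T|-2\kappa$.

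(b) Submodularity, applied to the level sets, gives $\hat g(p+|w|)+\hat g(p-|w|)\le\hat g(p+w)+\hat g(p-w)$. So $V(|w|)\le V(w)$, and the two truncations of $w$ equal $\frac12(w+a\pm|w-a|)$. Taking $p=\ind_U$ shows $V(U)\le g(U)$. For the last claim, use $\ind_{F\cap U}=\max(\ind_F+\ind_U,1)-1$.

(c) Let $p$ be optimal for $w=\ind_F$. For fixed $t$, the sets $\{p\pm w>t+2i\}$ with $i\in\Z$ form a chain that separates $F$. The sum of $g$ over these sets has average $V(F)$ over $t\in[0,2)$.
\end{proof}

\subsection{Augmenting paths}

Let $B_c$ be a basis of $M_c$, where $B_1$ and $B_2$ may now overlap. The \emph{exchange graph} has an arc $e\to f$ if, for some $c$, we have $e\notin B_c$, $f\in B_c$, and $B_c+e-f$ is a basis of $M_c$. We measure the arcs from $X$ to $Y$ by
\[
\rho(X,Y)=\sum_{c=1,2}\Bigl(r_c\bigl((X\setminus B_c)\cup(B_c\setminus Y)\bigr)-|B_c\setminus Y|\Bigr).
\]
By submodularity, $\rho$ is monotone and subadditive in each argument. It is at most $2|Y|$, and it vanishes if no arc goes from $X$ to $Y$. The function
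\[
\hat\rho_{X,Y}(u)=\int_\R\rho(X\cap\{u>t\},\,Y\cap\{u\le t\})\,dt
\]
is sublinear in $u$. To see this, apply~\eqref{eq:greedy} to the basis $B_c\cap Y$ of the restriction of $M_c/(B_c\setminus Y)$ to $(X\setminus B_c)\cup(B_c\cap Y)$.

Put $Z_0=T\setminus(B_1\cup B_2)$ and $Z_2=B_1\cap B_2$. These sets have the same size $\nu$, the \emph{overlap}, and
\begin{equation}\label{eq:rho}
\rho(U,\bar U)=g(U)+|U\cap Z_0|-|U\cap Z_2|\le g(U)+\nu .
\end{equation}
If $\nu>0$, this is positive whenever $Z_0\subseteq U\subseteq T\setminus Z_2$, so there is a path from $Z_0$ to $Z_2$. Suppose that such a path has no \emph{shortcut}, that is, no arc from a vertex to a later vertex other than its successor. As in the matroid partition algorithm~\cite[Section~42.3]{Sch}, performing the exchanges along the path gives two bases with overlap $\nu-1$. This changes $w^\top(\ind_{B_1}-\ind_{B_2})$ by at most the sum of $|w_e-w_f|$ over the arcs $e\to f$ of the path.

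The next lemma, proved in Appendix~\ref{app}, shows that a bounded number of augmentations suffices.

\begin{lemma}\label{lem:near}
For $x\in Q$ and $w_1,\dots,w_q\in[-1,1]^T$, there are bases $B_1,B_2$ with overlap $O_q(1)$ such that $|w_a^\top(\ind_{B_1}-\ind_{B_2}-x)|=O_q(1)$ for all $a$.
\end{lemma}

\subsection{Parts and decompositions}

Fix a splitting $\sigma=\ind_{B_1}-\ind_{B_2}$. For $P\subseteq T$, the \emph{part} $P$ is the pair formed by the matroids $(M_c/(B_c\setminus P))|_P$. Its splittings are the restrictions to $P$ of the splittings that agree with $\sigma$ outside $P$. We denote its parameters by $g_P,V_P,\kappa_P$, and so on. These depend on $\sigma$ outside $P$. Their arguments are restricted to $P$, so that $g_P(X)=\rho(P\cap X,P\setminus X)$.

\begin{lemma}\label{lem:parts}
The following hold for every splitting.
\begin{enumerate}
\item[(a)] $g_P(X)\le g(X)$, and hence $V_P\le V$. Moreover, $g_U(X)+g_{\bar U}(X)\le g(X)+g(U)$.
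\item[(b)] $\kappa_U+\kappa_{\bar U}\le\kappa+2g(U)$.
\item[(c)] If $U\subseteq X\subseteq U'$ and $P=U'\setminus U$, then $g(X)\le g_P(X)+g(U)+g(U')$ and $\kappa_P\le\kappa+2g(U)+2g(U')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is the monotonicity of $\rho$. It gives $g_U(X)+g_{\bar U}(X)\le g(X\cap U)+g(X\cup U)$, and (a) follows by submodularity.

For (b), take any orderings of $U$ and $\bar U$, and let $G_c$ be the greedy basis of $M_c$ for their concatenation, with $U$ first. The corresponding greedy basis of the part $U$ is contained in $G_c\cap U$, and that of the part $\bar U$ contains $G_c\setminus U$. In both cases the sizes differ by $r_c(U)-|B_c\cap U|$. These four differences sum to $2g(U)$.

The first inequality in (c) follows from the subadditivity and monotonicity of $\rho$. For the second, apply (b) twice and use (a).
\end{proof}

A \emph{decomposition} is a list of parts obtained from the list $(T)$ by repeatedly replacing a member $P$ with $U,P\setminus U$, in this order, at \emph{cost} $g_P(U)$. By (a), cutting a member into the layers of a chain costs at most the sum of $g_P$ over the chain. If the total cost is at most $H$, then Lemma~\ref{lem:parts} and induction give
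\begin{equation}\label{eq:dec1}
\sum_P\kappa_P\le\kappa+2H,\qquad\sum_Pg_P(X)\le g(X)+H\quad\forall X\subseteq T.
\end{equation}
In the same way, if $X$ is the union of the members preceding $P$ and a subset of $P$, then
\begin{equation}\label{eq:dec2}
g(X)\le g_P(X)+H.
\end{equation}

\section{Arbitrary weights}\label{sec:real}

Both theorems use the fact that it is enough to balance the layers of a low chain separately. In this section, implicit constants depend only on $m$.

\begin{lemma}\label{lem:assemble}
Let $\sigma$ be a splitting of the pair $(M,M)$, and let $w_1,\dots,w_m\in[-1,1]^E$. Suppose that every layer $P$ of some chain of height at most $H$ satisfies $|\sum_{e\in P}w_a(e)\sigma_e|\le K$ for all $a$. Then some splitting $\tau$ has $|w_a^\top\tau|=O(H+K)$ for all $a$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:interval} with $\alpha=1/2$ to the vectors of layer sums. We obtain at most $2m$ disjoint sets $U'\setminus U$, with $U,U'$ in the chain, such that negating $\sigma$ on all of them makes every weighted sum $O(K)$. Each of these sets is a part of asymmetry at most $4H$, for any current splitting. By Lemma~\ref{lem:width}(a), we can negate them one after another, with at most $4H$ exceptions each, and still have a splitting.
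\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real} for $k=2$]
Scale the rows of $W$ into $[-1,1]^E$. Let $n=|E|\ge2$ and $R=\sqrt{n/\ln n}$. We claim that every pair on a set $T\subseteq E$ with $\kappa\le2(n-|T|)/R$ has a splitting and a chain of height at most $|T|/R$ whose layer sums are $O(\sqrt{n\ln n})$. Lemma~\ref{lem:assemble} then finishes the proof. We use induction on $|T|$.

Suppose that some nonempty $U\subsetneq T$ has $g(U)\le\min(|U|,|\bar U|)/R$. By Lemma~\ref{lem:parts}(b), we can apply the claim to the part $U$, update the splitting, and then apply it to the part $\bar U$. By Lemma~\ref{lem:parts}(c), the concatenated chain has height at most $g(U)+\max(|U|,|\bar U|)/R\le|T|/R$.

Otherwise we use the trivial chain. Since $0\in Q^*$, some $x\in Q$ has $\|x\|_1\le\kappa\le2n/R$. Round $x$ by Lemma~\ref{lem:near}. For any two bases with positive overlap, let $U_i$ be the set of elements reachable from $Z_0$ in at most $i$ steps. As long as $U_i$ misses $Z_2$,
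\[
2|U_{i+1}\setminus U_i|\ge\rho(U_i,\bar U_i)\ge g(U_i)>\min(|U_i|,|\bar U_i|)/R .
\]
Hence a shortest augmenting path has $O(R\ln n)$ arcs. After $O(1)$ augmentations we have a splitting with weighted sums $O(n/R+R\ln n)$.
\end{proof}

\section{Decomposition into roundable parts}\label{sec:decomp}

We now give a decomposition whose cost and accuracy depend on the widths of the given sets, and not on the number of elements. Families of sets may contain repetitions.

\begin{theorem}\label{thm:decomp}
For every $q$ there is a constant $C=C(q)\ge1$ with the following property. Fix a splitting of a pair, a family $\cF$ of $q$ sets, and numbers $j\ge1$ and $\lambda_F\ge\max(V(F),j)$ for $F\in\cF$. Then there is a decomposition of cost at most $Cj$ such that:
\begin{enumerate}
\item[(i)] $\sum_PV_P(F)\le C\lambda_F$ for every $F\in\cF$.
\item[(ii)] If $\lambda_F=j$, then every member is contained in $F$ or disjoint from $F$.
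\item[(iii)] For every member $P$, every $x\in Q_P$, and all choices of sets $U_F\subseteq P$, some splitting $\tau$ of $P$ satisfies, for all $F\in\cF$,
\[
|(\tau-x)(F)|\le C\lambda_F\frac{L(j)}j,\qquad
|(\tau-x)(F\cap U_F)|\le C\lambda_F\frac{L(j)}j+Cg_P(U_F).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Implicit constants depend only on $q$. Put $w_F=(j/\lambda_F)\ind_F$, so that $0\le w_F\le1$ and $V(w_F)\le j$. Let $p_F$ attain the minimum defining $V(w_F)$. Then $\hat g(p_F\pm w_F)\le2j$ and $\hat g(p_F)\le j$. Let $\Phi=\sum_Fp_F$, and let $\Pi$ be the list consisting of $\Phi$ and the $2q$ vectors $\Phi\pm w_F$. Define the \emph{volume} of a part by
\[
v(P)=\sum_{\pi\in\Pi}\hat g_P(\pi).
\]
By sublinearity, $v(T)=O(j)$. Since $V_P(w_F)\le v(P)$, property (i) holds if the total volume of the members stays $O(j)$.

\paragraph{Step 1: Level cuts.} Choose $t_0\in[0,1)$ with $\sum_{i\in\Z}g(\{\Phi>t_0+i\})\le\hat g(\Phi)$, and cut along this chain at cost $O(j)$. On the layer $\{t_0+i<\Phi\le t_0+i+1\}$, every $\pi\in\Pi$ takes values in $I=(t_0+i-1,t_0+i+2]$. So the layer has volume at most $\sum_\pi\int_Ig(\{\pi>t\})\,dt$, and the total volume is at most $3v(T)$.

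For a part $P$ inside this layer and $U\subseteq P$, define
\[
a(U)=\sum_\pi\int_Ig_P(U\cap\{\pi>t\})\,dt,\qquad b(U)=\sum_\pi\int_Ig_P(U\cup\{\pi>t\})\,dt .
\]
With $c_0=3(2q+1)$, Lemma~\ref{lem:parts}(a) and submodularity give
\begin{equation}\label{eq:ab}
v(U)\le a(U),\qquad v(P\setminus U)\le b(U),\qquad a(U)+b(U)\le v(P)+c_0g_P(U).
\end{equation}
Thus each further cut raises the total volume by at most $c_0$ times its cost.

\paragraph{Step 2: Separating cuts.} For each $F$ with $\lambda_F=j$ in turn, cut every member $P$ along the chain of Lemma~\ref{lem:width}(c). This costs at most $V_P(F)\le v(P)$, so each round multiplies the total volume by at most $1+c_0$. Now (ii) holds, the cost so far is $O(j)$, and the total volume is some $v^*=O(j)$.

\paragraph{Step 3: Sparse cuts.} Let $R=8c_0\ln(v^*+3)$. For a member $P$ of volume $v$, put
\[
\mu(U)=\min(a(U),b(U)),\qquad\phi(z)=z\bigl(1+\ln(v/z)\bigr).
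\]
The function $\phi$ increases on $(0,v]$, and $\phi(v)=v$. Call $U\subseteq P$ \emph{sparse} if $1\le\mu(U)\le v$ and $Rg_P(U)\le\phi(\mu(U))$. Neither $\emptyset$ nor $P$ is sparse. Cut along sparse sets until none is left. No member ever has volume above $v^*$, by Lemma~\ref{lem:parts}(a).

We bound the cost by means of the potential $\sum_Pv(P)\ln\max(v(P),1)$. Consider a sparse cut with $\mu=\mu(U)$ and cost $\gamma$. Since $\gamma\le v/R$, inequality~\eqref{eq:ab} gives $\mu\le2v/3$. Hence $\mu\ln(v/\mu)\ge\phi(\mu)/4\ge R\gamma/4$. One side of the cut has volume at most $\mu$, and the other at most $\min(v,v+c_0\gamma-\mu)$. So the potential drops by at least
\[
v\ln v-\mu\ln\mu-(v+c_0\gamma-\mu)\ln v=\mu\ln(v/\mu)-c_0\gamma\ln v\ge R\gamma/8 .
\]
This step therefore costs at most $v^*/c_0$, and the final total volume is at most $2v^*$. This proves (i) and the cost bound.

Every final member $P$ satisfies
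\begin{equation}\label{eq:expand}
Rg_P(U)\ge\phi(z)\qquad\text{whenever }1\le z\le\min(\mu(U),v).
\end{equation}
If $\mu(U)\le v$, this holds because $U$ is not sparse. If $\mu(U)>v$, then~\eqref{eq:ab} gives $c_0g_P(U)>v\ge\phi(z)$.

\paragraph{Step 4: Reduction of (iii) to short paths.} From now on we work inside a final member $P$ and omit the subscript. Let $L=L(j)$ and
\[
w'_F=\frac{L}{L+g(U_F)}\ind_{U_F},\qquad\mathcal W=\{\pm w_F,\pm w'_F:F\in\cF\},\qquad d(e,f)=\max_{w\in\mathcal W}(w_e-w_f).
\]
Then $d$ is a pseudometric bounded by $1$. Apply Lemma~\ref{lem:near} to $x$ and the indicator vectors of the sets $F$ and $F\cap U_F$.

We claim that for any two bases with overlap $0<\nu=O(1)$, the minimum $d$-length $\Delta$ of a path from $Z_0$ to $Z_2$ is $O(L)$. Among the paths of length $\Delta$, one with fewest arcs has no shortcut, by the triangle inequality. By the claim, it enters or leaves $F$ only $O(L\lambda_F/j)$ times, and $U_F$ only $O(L+g(U_F))$ times. An arc entering or leaving $F\cap U_F$ enters or leaves one of these two sets. Hence $O(1)$ augmentations give (iii).

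\paragraph{Step 5: Comparing distance with volume.} Let $\delta(e)$ be the minimum of $\Delta$ and the $d$-length of a shortest path from $Z_0$ to $e$. Put
\[
\Phi'=\Phi+\sum_Fw'_F,\qquad\psi=\delta-\Phi'+\min_P\Phi',\qquad D=q+2 .
\]
The values of $\Phi'$ on $P$ differ by at most $q+1$. So $\delta-D<\psi\le\delta$, and $\psi$ increases by at most $D$ along an arc. The key estimate is
\begin{equation}\label{eq:key}
\hat\rho_{A,A}(-\psi)=O\Bigl(L+\sum_{\pi\in\Pi}\hat\rho_{A,A}(\pi)\Bigr)\qquad\forall A\subseteq P.
\end{equation}

To prove it, split $A$ into at most $4^q$ classes on which all vectors of $\mathcal W$ are constant. By subadditivity, it suffices to bound $\hat\rho_{X,Y}(-\psi)$ for two classes $X,Y$, possibly equal. Choose $w\in\mathcal W$ with $d(e,f)=w_e-w_f$ for all $e\in X$ and $f\in Y$. Then $-\delta-w$ does not decrease along any arc from $X$ to $Y$, so $\hat\rho_{X,Y}(-\delta-w)=0$. By sublinearity, $\hat\rho_{X,Y}(-\psi)\le\hat\rho_{A,A}(\Phi'+w)$. Now $\Phi'+w=\pi+\sum_Fn_Fw'_F$ for some $\pi\in\Pi$ and $n_F\in\{0,1,2\}$, and $\hat\rho_{A,A}(w'_F)\le L+\nu$ by~\eqref{eq:rho}. This proves~\eqref{eq:key}.

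\paragraph{Step 6: Region growing.} We may assume that $\Delta'=\Delta-D$ is positive. For $0<t\le\Delta'$, the set $X_t=\{\psi<t\}$ contains $Z_0$ and misses $Z_2$. Thus
\[
\gamma(t):=\rho(X_t,\bar X_t)\ge g(X_t)+1 .
\]
Let $G(t)=\int_0^t\gamma$ and $\bar G(t)=\int_t^{\Delta'}\gamma$. An arc leaving $X_s$ has both ends in $X_t$ if $s\le t-D$, and both ends in $\bar X_t$ if $s\ge t+D$. So for $D\le t\le\Delta'-D$, the left side of~\eqref{eq:key} is at least $G(t-D)$ when $A=X_t$, and at least $\bar G(t+D)$ when $A=\bar X_t$. When $A=P$, it is at least $G(\Delta')$. By monotonicity and~\eqref{eq:rho}, the sum on the right side is at most $a(X_t)+c_0\nu$, $b(X_t)+c_0\nu$, and $v+c_0\nu$, respectively. Therefore, for a constant $c_1$,
\begin{equation}\label{eq:growth}
\min\bigl(G(t-D),\bar G(t+D)\bigr)\le c_1\bigl(L+\mu(X_t)\bigr),\qquad G(\Delta')\le c_1(L+v).
\end{equation}

For $z\ge L$, consider the interval $J_z=\{t\in[0,\Delta']:\min(G(t),\bar G(t))\ge2c_1z\}$. By~\eqref{eq:growth}, it is empty unless $z\le v$. If $t-D$ and $t+D$ lie in $J_z$, then $\mu(X_t)\ge z$, and~\eqref{eq:expand} gives $\gamma(t)\ge\phi(z)/R$. The integral of $\gamma$ over $J_z\setminus J_{2z}$ is at most $4c_1z$. Hence this set has length at most
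\[
2D+\frac{4c_1R}{1+\ln(v/z)} .
\]
Since $\gamma\ge1$, the set $[0,\Delta']\setminus J_L$ has length at most $4c_1L$. Summing over $z=L,2L,4L,\dots$ up to $v$, we obtain
\[
\Delta=O\bigl(L+\ln(v+16)+R\ln\ln(v+16)\bigr)=O(L).\qedhere
\]
\end{proof}

\section{Simultaneous equitability for two bases}\label{sec:main}

Partition $E$ into sets $S_1,\dots,S_m$ of equal columns. It suffices to find a splitting $\sigma$ of $(M,M)$ with $|\sigma(S_i)|=O(L(|E|))$ for all $i$. In this section, all constants depend only on $m$. Let $\cF$ be the family of the $q=2^m$ unions of the sets $S_i$, and let $C_0=C(q)$ be the constant of Theorem~\ref{thm:decomp}. For a pair on $T\subseteq E$, all sets are intersected with $T$.

\subsection{Balancing a roundable pair}

The next proposition turns rounding with a small relative error into balancing with a small absolute error.

\begin{prop}\label{prop:balance}
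There is a constant $\eps\in(0,1)$ with the following property. Consider a pair on $T\subseteq E$, let $K\ge(\kappa+L(|T|))/\eps$, and put $\Lambda_F=\max(V(F),K)$. Suppose that for every $x\in Q$ and all choices of sets $U_F\subseteq T$, some splitting $\tau$ satisfies
\begin{equation}\label{eq:roundable}
|(\tau-x)(F)|\le\eps\Lambda_F,\qquad|(\tau-x)(F\cap U_F)|\le\eps\Lambda_F+C_0g(U_F)\qquad\forall F\in\cF.
\end{equation}
Then some splitting $\sigma$ has $|\sigma(S_i)|=O(K)$ for all $i$.
\end{prop}

\begin{proof}
Put $N=m+1$, $\beta=1/(32N^2q^2)$, $\theta=\beta/(8C_0)$, and $L=L(|T|)$. We choose $\eps\le\theta/2$ last, and no other constant depends on it. Call $F\in\cF$ \emph{wide} if $V(F)>K$. If $F$ is not wide, then every splitting has $|\sigma(F)|\le2K$. Call a wide set $F$ \emph{layered} if it is separated by a chain of height at most $\theta\Lambda_F$.

\paragraph{Step 1: The starting point.} We find sets $U_F$ with $g(U_F)\le\theta\Lambda_F$, and a splitting $\sigma_0$, such that
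\begin{equation}\label{eq:start}
|\sigma_0(F)|\le2\eps\Lambda_F\ \text{ for all }F,\qquad|\sigma_0(F\cap U_F)|\ge\tfrac34\beta\Lambda_F\ \text{ for layered }F.
\end{equation}
If $F$ is not layered, let $U_F=\emptyset$.

Let $F$ be layered, write $\Lambda=\Lambda_F$, and fix a separating chain of height at most $\theta\Lambda$. Note that $\kappa\le\eps K\le\theta\Lambda$. By Lemma~\ref{lem:width}, some splitting $\sigma^*$ has $\sigma^*(F)\ge\Lambda/2$, and its sum on each layer is at most $3\theta\Lambda$ in absolute value. For $a=0,\dots,N$, let $Y_a$ be the first member of the chain with $\sigma^*(F\cap Y_a)\ge a\Lambda/(2N)$. The sets $P_a=Y_a\setminus Y_{a-1}$ satisfy
\[
\sigma^*(F\cap P_a)\ge\frac{\Lambda}{2N}-3\theta\Lambda\ge\frac{\Lambda}{4N},\qquad\kappa_{P_a}\le5\theta\Lambda\le\frac{\Lambda}{8N}.
\]
Let $\tau_a$ be a splitting obtained from $\sigma^*$ by negating all but at most $\kappa_{P_a}$ elements of $P_a$. Then $y_a=(\sigma^*-\tau_a)/2$ lies in $Q^*$, is supported on $P_a$, and has $y_a(F\cap P_a)\ge\Lambda/(8N)$.

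Since $N>m$, some combination $y^F=\sum_a\alpha_ay_a$ with $\sum_a|\alpha_a|=1$ has $y^F(S_i)=0$ for all $i$. It lies in $Q^*$. Choose $a$ with $|\alpha_a|\ge1/N$. One of $Y_a$ and $Y_{a-1}$, which we take as $U_F$, satisfies $|y^F(F\cap U_F)|\ge\Lambda/(16N^2)$.

Now let $x=\frac1q\sum_Ft_Fy^F$, summed over the layered sets, where the $t_F$ are independent and uniform in $[-1,1]$. For each layered $F$, the event $|x(F\cap U_F)|<\beta\Lambda_F$ has probability at most $16N^2q\beta=1/(2q)$. Fix an outcome in which none of these events occurs. We have $x\in Q^*$ and $x(F)=0$ for all $F\in\cF$. Move $x$ into $Q$ by an $\ell_1$-distance of at most $\kappa$, and round it by~\eqref{eq:roundable}. Since $2\eps+C_0\theta\le\beta/4$, the result $\sigma_0$ satisfies~\eqref{eq:start}.

\paragraph{Step 2: Width survives decomposition.} Define the seminorm
\[
\|z\|=\max_{F\in\cF}\frac{\max(|z(F)|,|z(F\cap U_F)|)}{\Lambda_F},
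\]
and call a splitting $\sigma$ \emph{close} if $\|\sigma-\sigma_0\|\le\beta/4$. We claim that every decomposition of cost at most $H$ at a close splitting satisfies
\begin{equation}\label{eq:survive}
\sum_PV_P(F)\ge\theta\Lambda_F-3H\qquad\text{for all wide }F.
\end{equation}
Suppose that $F$ is not layered. Concatenate the chains of Lemma~\ref{lem:width}(c) for the members. By~\eqref{eq:dec2}, we get a chain separating $F$ of height at most $H+\max_PV_P(F)$. This height exceeds $\theta\Lambda_F$, as needed. If $F$ is layered, then Lemma~\ref{lem:width} and~\eqref{eq:dec1} give
\[
\tfrac12\beta\Lambda_F\le|\sigma(F\cap U_F)|\le\sum_P\bigl(V_P(F)+g_P(U_F)+\kappa_P\bigr)\le\sum_PV_P(F)+2\theta\Lambda_F+3H,
\]
and~\eqref{eq:survive} follows from $\theta\le\beta/8$.

\paragraph{Step 3: An improving step.} Scan $\cF$ in order of nondecreasing width, and select a set whenever its indicator vector is linearly independent of those already selected. Every $\ind_F$ with $F\in\cF$ is a unique linear combination of selected vectors. Only sets of width at most $V(F)$ occur in it, and by Cramer's rule the coefficients are at most $m!$ in absolute value.

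Let $F_1,\dots,F_\ell$ be the selected wide sets, with widths $\Lambda_1\le\dots\le\Lambda_\ell$. It suffices to make each $\sigma(F_a)$ of order $K$. Put
\[
y^s(\sigma)=\bigl(\sigma(F_a)/\Lambda_a\bigr)_{a=s}^{\ell},
\]
and write $|\cdot|$ for the Euclidean norm. We claim that there is a constant $C_1$ such that, whenever $\sigma$ is close and $|y^s(\sigma)|>C_1L/\Lambda_s$, some splitting $\tau$ satisfies
\begin{equation}\label{eq:step}
|y^s(\tau)|<|y^s(\sigma)|,\qquad\|\tau-\sigma\|\le C_1\bigl(|y^s(\sigma)|-|y^s(\tau)|\bigr).
\end{equation}

Let $y=y^s(\sigma)$, $\xi=y/|y|$, and $w=-\sum_{a\ge s}\xi_a\ind_{F_a}/\Lambda_a$. Then $w^\top\sigma<0$, $\|w\|_\infty\le m/\Lambda_s$, and $|w^\top z|\le m\|z\|$ for all $z$. Write $w$ as a constant plus $\sum_G\gamma_G\ind_G$. Here $G\in\cF$ runs over the at most $m$ proper upper level sets of $w$, and $\gamma_G>0$ is the gap between the corresponding consecutive values. Choose $a\ge s$ with $|\xi_a|\ge1/m$ and compare the coefficients of $\ind_{F_a}$. The constant contributes nothing, since $V(T)=0$. So some $G$ satisfies
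\[
V(G)\ge\Lambda_a\ge\Lambda_s,\qquad\gamma_G\Lambda_G\ge c:=1/(m^2\,m!).
\]
In particular, $G$ is wide. By Lemma~\ref{lem:width}(b), every part has $V_P(w)\ge\gamma_GV_P(G)$.

Let $C'=C(2q)$, $\zeta=c\theta/(12mC')$, and $j=\zeta\Lambda_s$, and require $\eps\le\zeta$. Then $1\le j\le|T|$. Apply Theorem~\ref{thm:decomp} at $\sigma$ to the sets $F$ and $F\cap U_F$, assigning $\lambda=\max(2\Lambda_F,j)$ to both. Let $\Gamma_P=h_P(w)-\sum_{e\in P}w_e\sigma_e$ be the largest gain available inside the member $P$. By Lemma~\ref{lem:width}(a), \eqref{eq:dec1}, and~\eqref{eq:survive},
\[
\sum_P\Gamma_P\ge\sum_P\bigl(V_P(w)-\kappa_P\|w\|_\infty\bigr)\ge c(\theta-3C'\zeta)-m(\eps+2C'\zeta)\ge c\theta/4 .
\]

Let $z$ be a difference of two points of $Q_P$, extended by zero. Since $z(P)=0$, property (ii) shows that $z$ sums to zero on every set with $\lambda=j$. Thus only sets with $\lambda=2\Lambda_F$ contribute to $\|z\|$. By Lemma~\ref{lem:width}(a) and (i), the diameters of the polytopes $Q_P$ in this seminorm have sum $O(1)$. So there is a member $P$ with $\Gamma_P>0$ for which $Q_P$ has diameter at most $C_2\Gamma_P$, where $C_2$ is a constant. By (iii), every point of $Q_P$ is within distance $\eta=2C'L/j$ of a splitting of $P$.

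Let $\tau^*$ maximize $w$ among the splittings that agree with $\sigma$ outside $P$. If $\Gamma_P\le2m\eta$, put $\tau=\tau^*$. Otherwise, take the point of the segment from $\sigma$ to $\tau^*$ with gain $2m\eta$, and round it inside $P$ to a splitting $\tau$ within distance $\eta$. In both cases, the gain $\Gamma=w^\top(\tau-\sigma)$ satisfies
\[
0<\Gamma\le3m\eta,\qquad\|\tau-\sigma\|\le C_3\Gamma,\qquad\text{where }C_3=2C_2+1 .
\]
The vector $u=y^s(\tau)-y$ has $\xi^\top u=-\Gamma$ and $|u|^2\le mC_3^2\Gamma^2\le3m^2C_3^2\eta\Gamma$. If $|y|\ge3m^2C_3^2\eta$, then
\[
|y+u|\le|y|-\Gamma+\frac{|u|^2}{2|y|}\le|y|-\frac\Gamma2 .
\]
As $\eta=O(L/\Lambda_s)$, this proves~\eqref{eq:step} for a suitable $C_1$.

\paragraph{Step 4: Local search.} Start from $\sigma_0$ and run stages $s=1,\dots,\ell$. In stage $s$, apply~\eqref{eq:step} until $|y^s|\le C_1L/\Lambda_s$. Each stage ends, since no splitting can recur in it. By~\eqref{eq:start}, the steps of stage $1$ have total length at most $2mC_1\eps$. Stage $s\ge2$ starts with $|y^s|\le|y^{s-1}|\le C_1L/\Lambda_{s-1}$, so its steps have total length at most $C_1^2L/\Lambda_{s-1}\le C_1^2\eps$. For small $\eps$, these lengths sum to at most $\beta/4$. By induction, every splitting that we meet is close, and~\eqref{eq:step} remains applicable.

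After stage $a$, we have $|\sigma(F_a)|\le C_1L$. The later stages have total length at most $mC_1^2L/\Lambda_a$, so they change $\sigma(F_a)$ by at most $mC_1^2L$. As $L\le K$, the proof is complete.
\end{proof}

\subsection{Reduction to roundable pairs}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=2$]
Let $n=|E|\ge2$. Choose a constant $j_0\ge1$ with $2C_0L(j_0)/j_0\le\eps$, and put
\[
H=C_0j_0,\qquad\Psi_0=(q+1)\log_2n,\qquad K=\bigl(4H(\Psi_0+1)+L(n)\bigr)/\eps=O(L(n)).
\]
For a pair on a nonempty set $T\subseteq E$, let $\Lambda_F=\max(V(F),K)$ and
\[
\Psi=\log_2|T|+\sum_{F\in\cF}\log_2(\Lambda_F/K)\in[0,\Psi_0].
\]
No term of $\Psi$ increases on passing to a part. We claim that if $\kappa\le4H(\Psi_0-\Psi)$, then there are a splitting $\sigma$ and a chain of height at most $2H(\Psi+1)$ such that $|\sigma(S_i\cap P)|=O(K)$ for every layer $P$ and every $i$. The implicit constant is that of Proposition~\ref{prop:balance}. The claim for $(M,M)$ and Lemma~\ref{lem:assemble} give the theorem.

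We use induction on $\lfloor\Psi\rfloor$. Apply Theorem~\ref{thm:decomp} at any splitting, with $j=j_0$ and $\lambda_F=\Lambda_F$. By~\eqref{eq:dec2}, the members are the layers of a chain of height at most $H$. We change the splitting on one member at a time, beginning with a largest one. By Lemma~\ref{lem:parts}(c), each member has asymmetry at most $\kappa+4H$ when its turn comes.

If the value of $\Psi$ for the member is smaller by at least $1$, we apply the induction hypothesis to it. This covers every member but the first, since the others have at most $|T|/2$ elements. It also covers the first member $P$, unless $\max(V_P(F),K)>\Lambda_F/2$ for all $F$. In that case the splitting has not yet been changed, so (iii) shows that $P$ satisfies~\eqref{eq:roundable}. We then balance $P$ by Proposition~\ref{prop:balance} and keep it as a single layer.

By Lemma~\ref{lem:parts}(c), the concatenation of the resulting chains has height at most $2H+2H\Psi$, as claimed.
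\end{proof}

\section{Any number of bases}\label{sec:k}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:real}]
We may assume that $r\ge1$ and $\max|W_{a,e}|=1$. Let $f(r)$ be the bound on $\|W\sigma\|_\infty$ proved above for two bases of rank $r$. For both theorems,
\[
f^*:=\sum_{i\ge0}2^{-i}f(2^ir)=O(f(r)).
\]

Suppose first that $k\ge2$ is a power of two. The union of $k/2$ copies of $M$ is a matroid of rank $rk/2$. Its bases are the disjoint unions of $k/2$ bases of $M$, and $E$ splits into two of them. Apply the result for two bases to this matroid. In each half, and for each row, the average weight per basis is within $f(rk/2)/k$ of the overall average. Recursing on the halves gives $k$ bases whose weights are within $f^*$ of the overall average.

Now let $p<k<2p$, where $p$ is a power of two, and start from any partition into bases. Take three windows of $p$ consecutive indices: the first $p$, a middle window, and the last $p$. Choose the middle one to share at least $p/2$ indices with each of the others. Rebalance the three windows in this order, using the previous case.

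Fix a row, and suppose that its basis weights initially lie in an interval $I$. Let $a$ be their initial mean over the first window. If each rebalancing averaged exactly, all weights would end in $\frac14a+\frac34I$. The actual weights differ from these by at most $3f^*$. Thus one round changes the spread $s$ of any row to at most $\frac34s+6f^*$. After finitely many rounds, every row has spread at most $25f^*$.
\end{proof}

\section{Conclusion}

Three questions remain.
\begin{itemize}
\item Can the factor $L(r)$ be removed, which would prove Conjecture~\ref{conj}? The rank enters our proof through the length of the augmenting paths in Theorem~\ref{thm:decomp} and through the depth of the recursion in Section~\ref{sec:main}.
\item Does a polylogarithmic bound hold for a fixed number of arbitrary real weight functions? Our proof of~\eqref{eq:key} needs a bounded number of distinct columns.
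\item Can the dependence on $m$ be replaced by a dependence on the column sparsity alone, as asked in~\cite{BLRT}?
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:near}}\label{app}

\begin{proof}
We may assume that $x$ is a vertex of the polytope obtained from $Q$ by fixing the $q$ values $w_a^\top x$. Let $y_1=(\ind+x)/2$ and $y_2=(\ind-x)/2$, and let $Z=\{e:|x_e|<1\}$.

For $c=1,2$, take a maximal chain of sets whose rank constraints in $P(M_c)$ are tight at $y_c$. By uncrossing, it spans all tight rank constraints. The face that it defines is the base polytope of a direct sum of minors of $M_c$, one on each layer. Contract the elements with $y_c(e)=1$ and delete those with $y_c(e)=0$. What remains is a direct sum of matroids on the classes of a partition $\mathcal P_c$ of $Z$. On each class, $y_c$ is a point of the base polytope with no integral coordinate. So every class has at least two elements, and a class of size two carries the uniform matroid of rank one. Choosing a basis in every class and adding the contracted elements gives a basis of $M_c$.

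Since $x$ is a vertex, no nonzero vector supported on $Z$ sums to zero on all classes and is orthogonal to all $w_a$. Hence $|Z|\le|\mathcal P_1|+|\mathcal P_2|+q$, that is,
\[
\sum_{c=1,2}\ \sum_{A\in\mathcal P_c}(|A|-2)\le2q .
\]
The classes of size at least three therefore have total size at most $6q$.

View the classes of size two as the edges of a multigraph on $Z$. It is a union of two matchings, so its components are paths, possibly trivial, and even cycles. An end of a path lies in a class of size at least three, so there are at most $6q$ paths. The alternating $\pm1$ vector of a cycle sums to zero on all classes, so there are at most $q$ cycles.

Along a component $e_1,e_2,\dots$, we have $x(e_i)=(-1)^i(2\alpha-1)$ for some $\alpha\in(0,1)$. Apply Lemma~\ref{lem:interval} to the vectors $u_i=(-1)^i(w_a(e_i))_{a\in[q]}$ to obtain a set $J$. Put $z(e_i)=(-1)^i$ for $i\in J$, and $z(e_i)=-(-1)^i$ otherwise. Do this for every component, and put $z=x$ outside $Z$. Then $z\in\{-1,1\}^T$ and $|w_a^\top(z-x)|=O_q(1)$ for all $a$.

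All but $O_q(1)$ classes of size two receive opposite signs. So the set $\{z=1\}$ meets every class of $\mathcal P_1$ in a basis, except for classes of total size $O_q(1)$. Changing it on those classes gives a basis $B_1$ of $M_1$. In the same way, $O_q(1)$ changes turn $\{z=-1\}$ into a basis $B_2$ of $M_2$. These two bases have the required properties.
\end{proof}

\end{document}
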